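\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathbf V}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hspace{\fill}$\Box$\medskip}

\title{Classification and Bosonization of the\\ Vertex Operators of $U_q(C^{(1)}_n)$ at Level $-1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We bosonize the $q$-vertex operators between the four admissible modules of $U_q(\widehat{sp}_{2n})$ of level $-1/2$, for all finite-dimensional modules. For an irreducible module the operator is unique up to a scalar. For $n\ge2$ it exists exactly for the tensor products of Kirillov--Reshetikhin modules of the first node, subject to a parity rule.
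\end{abstract}

\section{Introduction}

A $q$-vertex operator maps a highest weight module $V(\la)$ to $V(\mu)\widehat\otimes W_z$, where $W$ is finite-dimensional. Products of these operators solve the $q$-KZ equations \cite{FR}, and they can be computed once the operators are written in free fields \cite{JbM}. For integrable weights an existence criterion was given in \cite{DJO}.

At level $-1/2$ the Feingold--Frenkel construction \cite{FF} was quantized by Koyama \cite{Ko} for $n=1$ and by Jing, Koyama and Misra \cite{JKM} for all $n$. The vertex operators for the vector representation were bosonized in \cite{Ko} for $n=1$ and by Jing and Koyama \cite{JK} in general; see also the survey \cite{JM}. For $n=1$ the existence conditions for evaluation modules are due to Awata and Yamada \cite{AY}. We know of no results at this level for other modules $W$.

In this paper we remove the restriction on $W$. We define symmetric bosonic operators $B_N(z_1,\dots,z_N)$, with $B_1$ the operator of \cite{JK}. We find all irreducible $W$ that admit a vertex operator, and show that the operator is unique and that its extremal component is a value of $B_N$. For arbitrary $W$ we show that every vertex operator is obtained from Taylor coefficients of the $B_N$ by $q$-commutators.

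Building vertex operators by fusion is a standard idea at positive integral level (cf.\ \cite{Nk}), as is the use of cyclicity to locate poles (cf.\ \cite{AK}). The difficulty is that a fused operator need not descend to the irreducible module. We settle this by computing the module it generates. The tool is a contraction formula that extends the usual inversion relation (cf.\ \cite{JbM}), and its zeros explain why $q$-strings appear. We do not obtain a closed formula for the number of vertex operators when $W$ is reducible.

Section 2 contains a lemma on the classical Fock space. The operators $B_N$ and the main results are in Section 3. We prove uniqueness in Section 4 and the contraction formula in Section 5. The last two sections contain the proofs of the main theorems.

\section{Singular vectors in the Feingold--Frenkel construction}

Let $\mathfrak g=sp_{2n}=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$, $n\ge1$. Its vector representation $V$ has basis $v_i,v_{\bar i}$ $(1\le i\le n)$ of weights $\pm\vep_i$. Modulo $\delta$, the four highest weights are
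$$\mu_1=-\tfrac12\Lambda_0,\quad \mu_2=-\tfrac32\Lambda_0+\Lambda_1,\quad
\mu_3=-\tfrac12\Lambda_n,\quad \mu_4=-\tfrac32\Lambda_n+\Lambda_{n-1}.$$
By \cite{FF}, the sum of the irreducible $\widehat{\mathfrak g}$-modules with highest weights $\mu_1,\mu_2$ is the polynomial ring
$$\mathcal F_{\beta\gamma}=\mathbb C[\beta_i(-r),\gamma_i(-r)\mid 1\le i\le n,\ r\in\tfrac12+\mathbb Z_{\ge0}].$$
The variables have weights $\pm\vep_i$ and energy $r$. We view $\mathcal F_{\beta\gamma}$ as the ring of polynomial functions on $V[[t]]$, with $\beta_1(-\frac12)$ the coefficient of $v_{\bar1}t^0$. An element of $\mathfrak g[t]$ acts by its natural vector field plus an operator that lowers the degree by two.

\begin{lemma}\label{classical}
A vector annihilated by $\mathfrak n[t]\oplus t\mathfrak h[t]$ is a polynomial in $\beta_1(-\frac12)$.
\end{lemma}
\pf We may take a weight vector. Its part of top degree is a function on some $V[t]/t^L$, invariant under the unipotent group attached to $\mathfrak n[t]\oplus t\mathfrak h[t]$. This group preserves each hyperplane $\beta_1(-\frac12)=c$. For $c\neq0$ the orbit of $cv_{\bar1}$ is dense in the hyperplane, since $\mathfrak hv_{\bar1}=\mathbb Cv_{\bar1}$ and $\mathfrak nv_{\bar1}$ is spanned by the other basis vectors. So the top part is a multiple of some $\beta_1(-\frac12)^N$. No monomial of smaller degree has weight $N\vep_1$. \eop

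Note that the subspace of weight $N\vep_1$ and energy $N/2$ is one-dimensional.

\section{Bosonic construction and $q$-vertex operators}

\subsection{Finite-dimensional modules}

We follow the conventions of \cite{JK}. Thus $(\vep_i|\vep_j)=\frac12\delta_{ij}$, $t_i=q^{\alpha_i}$, $[k]=(q^k-q^{-k})/(q-q^{-1})$, and
$$\Delta(e_i)=e_i\otimes1+t_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i.$$
Let $U$ be $U_q(C_n^{(1)})$ without the degree operator, with Drinfeld generators $x_i^\pm(k)$, $a_i(k)$. The base field $K$ is an algebraic closure of $\mathbb C(q^{1/4})$. Finite-dimensional modules are of type 1. Put
$$\xi=q^{n+1}.$$
The vector representation $V(z)$ is given by
$$e_0=\kappa zE_{\bar11},\qquad e_i=E_{i,i+1}-E_{\overline{i+1},\bar i}\ \ (0<i<n),\qquad e_n=E_{n\bar n},$$
where $f_i$ is the transpose of $e_i$ with $\kappa z$ inverted. The constant $\kappa\neq0$ is fixed in Theorem \ref{JK}. Define a pairing whose nonzero values on the basis are
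$$(v_i,v_{\bar i})=q^{(i-1)/2},\qquad (v_{\bar i},v_i)=-q^{n-(i-1)/2}.$$
It is $U_q(\mathfrak g)$-invariant, and it is a $U$-map $V(z)\otimes V(\xi z)\to K$.

A {\it highest weight vector} of a finite-dimensional module is a weight vector that is killed by all $x_i^+(k)$ and is an eigenvector of all $a_i(k)$. Every maximal weight space contains one. Its eigenvalues are described by Drinfeld polynomials \cite{CP}. If its weight is $N\vep_1$, they are the eigenvalues of $v_1^{\otimes N}\in V(\ze_1)\otimes\cdots\otimes V(\ze_N)$ for a unique multiset $A=\{\ze_1,\dots,\ze_N\}$ in $K^\times$. We then say that the vector has {\it type} $A$, and we write $L(A)$ for the irreducible module of this type.

The module $L(A)$ is the composition factor of the above tensor product that contains the weight $N\vep_1$. Its duals and twists can therefore be read off from those of $V(z)$. In particular there is a nondegenerate $U$-pairing $L(A)\otimes L(\xi A)\to K$.

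Write $\ze\le\ze'$ if $\ze'\in q^{\mathbb Z_{\ge0}}\ze$. A {\it string} is a set $S=\{\ze,q\ze,\dots,q^{m-1}\ze\}$. For $n\ge2$ the $L(S)$ are the Kirillov--Reshetikhin modules of the first node. For $n=1$, $L(S)$ is the tensor product of the evaluation modules attached to the two $q^2$-strings in $S$.

Two strings are {\it linked} if their union is a string and neither contains the other. Every multiset $A$ is uniquely a sum of pairwise unlinked strings $S_1,\dots,S_r$. We number them so that $i>j$ whenever $\max S_i<\max S_j$, or $\max S_i=\max S_j$ and $|S_i|<|S_j|$. An ordered pair of strings $(S,S')$ is {\it resonant} if
$$\xi^{-1}\min S'\in S\qquad\text{and}\qquad \xi\max S\in S'.$$
Equivalently, $S$ has a nonempty final segment $T$ such that $\xi T$ is an initial segment of $S'$.

We call a tensor product {\it cyclic} if it is generated by the product of the highest weight vectors. Set $R=K[z_1^{\pm1},\dots,z_N^{\pm1}]$, and let $\VV_N=V(z_1)\otimes\cdots\otimes V(z_N)$, a free $R$-module. We use the following known results.

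\begin{prop}\label{known}
1) \cite{C} For any strings $S_1,\dots,S_r$, the product $L(S_1)\otimes\cdots\otimes L(S_r)$ is cyclic under either of the conditions

(a) $\min S_j\notin qS_i\cup\xi S_i$ for all $i<j$,

(b) $\max S_i\notin q^{-1}S_j\cup\xi^{-1}S_j$ for all $i<j$.

\noindent 2) \cite{H} A tensor product of irreducible finite-dimensional modules is irreducible if and only if the product of every two factors is irreducible.

\noindent 3) \cite{Ka,BN} Let $m$ be a vector of weight $-N\vep_1$ in a finite-dimensional module that has none of the weights $-N\vep_1-\alpha_i$ $(1\le i\le n)$. Then every element of $U$ that kills $v_{\bar1}^{\otimes N}\in\VV_N$ also kills $m$.
\end{prop}

Part 1(a) is the main theorem of \cite{C}, applied to a reduced word for $w_0$ that ends in $s_1s_2\cdots s_n\cdots s_2s_1$. Only the two letters $s_1$ impose a condition, namely $q^{-1}\min S_j\notin S_i$ and $q^{-1}\min S_j\notin q^nS_i$. For $n=1$ the same two conditions come from the two $q^2$-strings in $S_j$. Part 1(b) follows by twisting with $e_i\leftrightarrow f_i$, $t_i\mapsto t_i^{-1}$. This twist reverses tensor products and sends $L(A)$ to $L(cA^{-1})$ for a constant $c$. In part 3 the vector $m$ is extremal by \cite[Theorem 5.3]{Ka}, and the extremal weight module embeds in $\VV_N$ by \cite[\S4]{BN}.

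\subsection{The operators $B_N$}

In \cite{JKM} the irreducible modules $V(\mu_i)$ are realized inside Fock spaces, with vacuum vectors $|\alpha,\beta\rangle$, for the bosons
$$[a_i(k),a_j(l)]=\delta_{k+l,0}\frac{[k(\alpha_i|\alpha_j)][-k/2]}k,\qquad [b_i(k),b_j(l)]=k\delta_{ij}\delta_{k+l,0}.$$
It is also shown there that they have the classical characters. We have $|\mu_1\rangle=|0,0\rangle$ and $|\mu_2\rangle=b_1(-1)|\vep_1,\vep_1\rangle$.

For $k\neq0$ let $\bar a(k)$ be the combination of the $a_j(k)$ determined by $[a_j(k),\bar a(-k)]=[k(\alpha_j|\vep_1)]/k$. This is $\frac{[k/2]}ka_{\bar1}(k)$ in \cite{JK} for $n\ge2$, and $\tilde a_k$ in \cite{Ko} for $n=1$. With $\{m\}=q^{m/2}+q^{-m/2}$, solving the equations gives
$$\bar a(k)=\frac{a_n(k)+\sum_{j<n}\{(n+1-j)k\}a_j(k)}{[k/2]\,\{(n+1)k\}},\qquad
[\bar a(k),\bar a(-k)]=\frac{\{nk\}}{k\{(n+1)k\}}.$$
On the Fock space of $|\alpha,\beta\rangle$ let $\bar a(0)=\lceil2(\vep_1|\alpha)\rceil$ and $b_1(0)=2(\vep_1|\beta)$. The operators $e^{\vep_1}$ and $e^{b_1}$ add $\vep_1$ to $\alpha$ and to $\beta$ respectively. Set
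\begin{align*}
Y(z)&=\exp\Big(\sum_{k>0}q^{-k/4}\bar a(-k)z^k\Big)\exp\Big(\sum_{k>0}q^{-k/4}\bar a(k)z^{-k}\Big)e^{\vep_1}z^{-\bar a(0)},\\
Z(z)&=\exp\Big(\sum_{k>0}\frac{b_1(-k)}kz^k\Big)\exp\Big(-\sum_{k>0}\frac{b_1(k)}kz^{-k}\Big)e^{b_1}z^{b_1(0)}.
\end{align*}
Let $\partial_zh(z)=\frac{h(q^{1/2}z)-h(q^{-1/2}z)}{(q^{1/2}-q^{-1/2})z}$ and $\Pi=\prod_{i<j}(z_j-z_i)$. We define
\begin{equation}\label{BN}
B_N(z_1,\dots,z_N)=\frac{\partial_{z_1}\cdots\partial_{z_N}\big(\Pi\,{:}Z(z_1)\cdots Z(z_N){:}\big)}{\Pi}\ {:}Y(z_1)\cdots Y(z_N){:}\,.
\end{equation}
The numerator is antisymmetric, so the matrix elements of $B_N$ are symmetric Laurent polynomials. Write $B_0=1$, $B(z)=B_1(z)$, and $B_A=B_N(\ze_1,\dots,\ze_N)$. Wick's theorem gives
\begin{equation}\label{wick}
B(z_N)\cdots B(z_1)=\prod_{i<j}g(z_i/z_j)\,B_N(z_1,\dots,z_N),
\end{equation}
where
\begin{equation}\label{g}
g(x)=\exp\sum_{k>0}\frac{q^{nk}-\xi^k}{1+\xi^k}\,\frac{x^k}k,\qquad g(x)g(x/\xi)=\frac{1-x}{1-x/q}.
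\end{equation}

\subsection{$q$-vertex operators}

The vertex operators of types I and II are the intertwiners $V(\la)\to V(\mu)\widehat\otimes W_z$ and $V(\la)\to W_z\widehat\otimes V(\mu)$. As usual we disregard an overall power of $z$. For reasons of weight there are none between $\{\mu_1,\mu_2\}$ and $\{\mu_3,\mu_4\}$.

Let $F$ be $V(\mu_1)\oplus V(\mu_2)$ or $V(\mu_3)\oplus V(\mu_4)$, with summands $V(\la)$ and $V(\la')$. Let $\overline F$ be the product of its weight spaces, and put
$$\HH=\mathrm{Hom}_K(F,\overline F),\qquad \HH^\la=\mathrm{Hom}_K(V(\la),\overline F).$$
The algebra $U$ acts on these spaces by the $q$-commutators
\begin{equation}\label{ad}
t_i\cdot X=t_iXt_i^{-1},\quad e_i\cdot X=[e_i,X]t_i^{-1},\quad f_i\cdot X=f_iX-t_i^{-1}Xt_if_i.
\end{equation}
This action satisfies $xX=\sum(x_{(2)}\cdot X)x_{(1)}$.

Let $M$ be the dual of $W$ for which the evaluation $W\otimes M\to K$ is $U$-linear. Taking components at $z=1$ identifies the type I operators on $V(\la)$ with the $U$-maps $M\to\HH^\la$. The variable $z$ is restored by conjugating with $z^D$, where $D=-d$ is the energy operator. In this language the main theorem of \cite{JK} (of \cite{Ko} for $n=1$) reads as follows.

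\begin{theorem}\label{JK}{\rm(\cite{JK,Ko})}
For a suitable constant $\kappa$ there is a homogeneous $U$-map $V(z)\to\HH$, $v\mapsto\phi_v(z)$, that interchanges the summands of $F$ and has $\phi_{v_1}(z)=B(z)$.
\end{theorem}

We now state our results. They hold for all $n\ge1$ and all $\la,\mu\in\{\mu_1,\dots,\mu_4\}$.

\begin{theorem}\label{main1}
Let $W$ be an irreducible finite-dimensional module.

1) The space of vertex operators from $V(\la)$ to $V(\mu)$ attached to $W$, of either type, has dimension at most one. It is nonzero if and only if $W\cong L(A)$, no pair of strings of $A$ is resonant, and $\mu=\la$ for $|A|$ even, $\mu=\la'$ for $|A|$ odd.

2) The modules $W$ that occur are exactly the irreducible tensor products of modules $L(S)$, with $S$ a string.

3) For $A=\{\ze_1,\dots,\ze_N\}$ as in 1), the component of the type I operator along the lowest weight vector of $W$ is proportional to $B_N(\xi\ze_1z,\dots,\xi\ze_Nz)$. The other components are obtained from it by (\ref{ad}).
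\end{theorem}

For example, every $L(S)$ occurs. The module $L(\{\ze,\xi\ze\})$ does not occur, while $L(\{\ze,q\ze,\xi\ze\})$ does. Theorem \ref{main1} rests on the next result, which has no hypothesis on $A$.

\begin{theorem}\label{main2}
Let $S_1,\dots,S_r$ be the strings of $A$, numbered as above. The submodule $E^\la(A)$ of $\HH^\la$ generated by the restriction of $B_A$ is isomorphic to $L(S_1)\otimes\cdots\otimes L(S_r)$.
\end{theorem}

\begin{theorem}\label{main3}
Let $W$ range over all finite-dimensional modules. The components of the type I vertex operators on $V(\la)$ span precisely the submodule of $\HH^\la$ generated by the Taylor coefficients of the $B_N$, $N\ge0$, at the points of $(K^\times)^N$.
\end{theorem}

Until Section 7.2 we consider type I and take $F=V(\mu_1)\oplus V(\mu_2)$, with $|\mu_1\rangle$ of energy $0$ and $|\mu_2\rangle$ of energy $\frac12$.

\section{Analysis of the extremal components}

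\begin{lemma}\label{lead}
There are vectors $u_N\neq0$ of weight $N\vep_1$ and energy $N/2$ such that
$$B_N(z)|\mu_1\rangle=u_N+\cdots,\qquad B_N(z)|\mu_2\rangle=u_{N+1}+\cdots,$$
where the dots have higher energy. The common kernel in $F$ of the $x_i^+(k)$, $k\ge0$, and the $a_i(k)$, $k>0$, lies in the span of the $u_N$.
\end{lemma}
\pf By the Cauchy identity, $\Pi\,{:}Z(z_1)\cdots Z(z_N){:}\,|\mu_1\rangle$ is a sum over partitions $\rho$ with at most $N$ parts. The term of $\rho$ is the alternant with exponents $\rho_j+N-j$, times the Schur function of $\rho$ in the $b_1(-k)$. The operator $\partial_{z_1}\cdots\partial_{z_N}$ kills exactly the terms with $\rho_N=0$. The lowest surviving term has $\rho=(1^N)$ and becomes a constant multiple of $\Pi$. This gives the first formula, with $u_1=|\mu_2\rangle$. The second follows by putting $w=0$ in
$$B_N(z)B(w)|\mu_1\rangle=\prod_ig(w/z_i)\,B_{N+1}(w,z)|\mu_1\rangle.$$

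The common kernel is graded by weight and energy, and the graded pieces of $F$ are finite-dimensional. Take the standard lattice in $F$ over the local ring at $q^{1/4}=1$. Since the characters agree, it specializes to $\mathcal F_{\beta\gamma}$. The given elements specialize to generators of $\mathfrak n[t]\oplus t\mathfrak h[t]$ (see \cite{B}). The dimension of a kernel cannot decrease under specialization, so the last claim follows from Lemma \ref{classical}. \eop

For $X\in\HH^\la$, let $\ell_N(X)$ be the coefficient of $u_N$ in $X|\mu_1\rangle$ if $\la=\mu_1$, and of $u_{N+1}$ in $X|\mu_2\rangle$ if $\la=\mu_2$. Thus $\ell_N(B_N(z))=1$.

We next describe fusion. For $1\le i\le r$ let $M_i$ be a finite-dimensional module generated by a highest weight vector $m_i$. Let $\theta_i:M_i\to\HH$ be a $U$-map with $\theta_i(m_i)=B_{A_i}$. Put $\theta_i(y;z)=z^{-|A_i|/2}z^D\theta_i(y)z^{-D}$. This is $U$-linear on the module $M_i(z)$, in which $e_0$ and $f_0$ are multiplied by $z$ and $z^{-1}$. It sends $m_i$ to $B_{zA_i}$. Define
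$$\Psi(y_1\otimes\cdots\otimes y_r)=\prod_{i<j}\ \prod_{\ze\in A_i,\,\ze'\in A_j}g\Big(\frac{z_i\ze}{z_j\ze'}\Big)^{-1}\ \theta_r(y_r;z_r)\cdots\theta_1(y_1;z_1).$$
Up to monomials, its matrix elements are power series in the $z_i/z_{i+1}$. The map $\Psi$ is linear over $U$ and $K[z_1^{\pm1},\dots,z_r^{\pm1}]$ on $\mathbf M=M_1(z_1)\otimes\cdots\otimes M_r(z_r)$. By (\ref{wick}) it sends $m=m_1\otimes\cdots\otimes m_r$ to $B_{z_1A_1\sqcup\cdots\sqcup z_rA_r}$. Let $\mathbf M'$ be the submodule generated by $m$ over these two rings.

\begin{lemma}\label{fusion}
On $\mathbf M'$ the matrix elements of $\Psi$ are Laurent polynomials. Suppose the specialization of $\mathbf M$ at a point is cyclic. Then $p\mathbf M\subset\mathbf M'$ for some Laurent polynomial $p$ that is nonzero at this point. Hence $\Psi$ is rational, is regular there, and specializes to a $U$-map.
\end{lemma}
\pf The first claim holds for $m$. It is preserved by $U$, because each matrix element of $x\cdot X$ is a finite combination of matrix elements of $X$. The second claim is Nakayama's lemma for $\mathbf M/\mathbf M'$. \eop

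When every $\theta_i$ is $\phi$, we write $\Psi_N$ and $\VV_N'$ for $\Psi$ and $\mathbf M'$. By Proposition \ref{known}, $\Psi_N$ has a denominator that is a product of forms $z_j-qz_i$ and $z_j-\xi z_i$ with $i<j$. Any multiset $A$ can be ordered so as to avoid these hyperplanes. Therefore $E^\la(A)$ is finite-dimensional, and $B_A$ is a highest weight vector of type $A$ in it.

\begin{prop}\label{unique}
Every highest weight vector of a finite-dimensional submodule $M$ of $\HH^\la$ is a multiple of some $B_A$. In particular, every maximal weight of $M$ has the form $N\vep_1$.
\end{prop}
\pf We first show that $X\mapsto X|\la\rangle$ is injective on $M$. By (\ref{ad}),
\begin{equation}\label{borel}
e_iX|\la\rangle=q^{(\alpha_i|\la)}(e_i\cdot X)|\la\rangle\qquad(0\le i\le n).
\end{equation}
So the kernel $M'$ is stable under all $e_i$ and $t_i$. In a finite-dimensional module such a subspace is a submodule \cite[Proposition 1.16]{AK}. By (\ref{ad}) again, the vectors killed by all of $M'$ then form a submodule of $V(\la)$. It contains $|\la\rangle$, so $M'=0$.

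Let $X$ be a highest weight vector. Up to central factors, $x_i^+(k)$ $(k\ge0)$ and $a_i(k)$ $(k>0)$ are homogeneous polynomials in $e_0,\dots,e_n$ \cite{B}. By (\ref{borel}), the former kill $X|\la\rangle$ and the latter multiply it by scalars. Since $a_i(k)$ lowers the energy, all of them kill the component of $X|\la\rangle$ of lowest energy. By Lemma \ref{lead} this component is a multiple of one of the vectors $u_j$.

The weight of $X$ is dominant, so it equals $N\vep_1$ with $N\ge0$, and $\ell_N(X)\neq0$. Let $A$ be the type of $X$. If $X-\ell_N(X)B_A$ were nonzero, it would be a highest weight vector killed by $\ell_N$. We have just seen that this is impossible. \eop

\section{Contraction with the vector operator}

\begin{lemma}\label{two}
The matrix elements of $(z_2-\xi z_1)\Psi_2(u\otimes v)$ are Laurent polynomials. At $z_2=\xi z_1$ this operator equals $(u,v)\,\mathsf C$, where $\mathsf C$ acts on $V(\mu_i)$ by a constant $c_i$. Moreover $c_1\ne0$, and
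\begin{equation}\label{vac}
\langle\mu_1|\Psi_2(u\otimes v)|\mu_1\rangle=\frac{c_1\,(u,v)}{z_2-\xi z_1}.
\end{equation}
\end{lemma}
\pf Over $U_q(\mathfrak g)$, the summands of $V\otimes V$ have highest weights $2\vep_1$, $\vep_1+\vep_2$ and $0$. The second is absent for $n=1$, and the pairing projects onto the third. Put $m=v_1\otimes v_1$. Then
$$e_0m=\kappa(z_1v_{\bar1}\otimes v_1+q^{-1}z_2v_1\otimes v_{\bar1}),$$
and the pairing sends this to $\kappa q^{-1}(z_2-\xi z_1)$. For $n\ge2$ we also have
\begin{align*}
e_2\cdots e_n\cdots e_2e_1e_0m&=\pm\kappa(z_1v_2\otimes v_1+q^{-1/2}z_2v_1\otimes v_2),\\
f_1m&=q^{-1/2}v_2\otimes v_1+v_1\otimes v_2.
\end{align*}
Hence $\VV_2'$ contains the first summand, $z_2-qz_1$ times the second, and $z_2-\xi z_1$ times the third.

The residue of $\Psi_2$ at $z_2=qz_1$ is therefore a $U$-map supported on the second summand. It vanishes by Proposition \ref{unique}. The residue at $z_2=\xi z_1$ factors through the pairing, so its image is a trivial module. By Proposition \ref{unique} it is scalar on each $V(\mu_i)$. The scalars do not depend on $z_1$, because the matrix elements of $\Psi_2$ that preserve the energy have degree $-1$.

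The left side of (\ref{vac}) is $U_q(\mathfrak g)$-invariant, so it is a function of $z_1,z_2$ times $(u,v)$. By (\ref{borel}),
$$q^{-1/2}\langle\mu_1|\Psi_2(e_0m)|\mu_1\rangle=\langle\mu_1|e_0u_2.$$
This is a nonzero constant, since $u_2$ is a nonzero multiple of $f_0|\mu_1\rangle$. Thus (\ref{vac}) holds with $c_1\neq0$. \eop

Write each matrix element of $B_{N-1}$ as a polynomial in the power sums $p_k$, $k\in\mathbb Z\setminus\{0\}$, and replace $p_k$ by $z_1^k+\cdots+z_N^k-x^k$. This gives an operator $G(z;x)$ with Laurent polynomial matrix elements, such that
$$G(z;z_j)=B_{N-1}(z_1,\dots,\widehat{z_j},\dots,z_N).$$

\begin{lemma}\label{polar}
Modulo operators whose matrix elements are Laurent polynomials in $z_1,\dots,z_N,w$,
\begin{equation}\label{contr}
\frac{\phi_v(w)B_N(z)}{\prod_ig(z_i/w)}\equiv\frac{(v_1,v)}{(1-q^{-1})w}\prod_{i=1}^N\frac{w-q^{-1}\xi z_i}{w-\xi z_i}\ \mathsf C\,G(z;w/\xi).
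\end{equation}
\end{lemma}
\pf The left side is $\Psi_{N+1}(v_1^{\otimes N}\otimes v)$ with $z_{N+1}=w$, so it is rational. The coefficients of its expansion in $w^{-1}$ are symmetric Laurent polynomials in $z$. Its denominator can therefore be taken to be a product of forms $w-qz_i$ and $w-\xi z_i$. By symmetry it suffices to study $i=N$.

By (\ref{wick}), its expansion for $z_1,\dots,z_{N-1}$ small is
$$\prod_{i<N}\big(g(z_i/z_N)g(z_i/w)\big)^{-1}\ \Psi_2(v_1\otimes v)\,B_{N-1}(z_1,\dots,z_{N-1}),$$
where $\Psi_2$ is taken at $(z_N,w)$. Each coefficient of this expansion involves only finitely many matrix elements of $\Psi_2$. By Lemma \ref{two} there is no pole at $w=qz_N$, and the pole at $w=\xi z_N$ is at most simple. By (\ref{g}) its residue is
$$(v_1,v)\prod_{i<N}\frac{z_N-q^{-1}z_i}{z_N-z_i}\ \mathsf C\,B_{N-1}(z_1,\dots,z_{N-1}).$$
The right side of (\ref{contr}) has the same residues. So the difference has no poles. \eop

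For $X\in E^\la(A)$ put
$$\Gamma_A(X\otimes v)=\prod_{\ze\in A}g(\ze/w)^{-1}\,\phi_v(w)X,\qquad
\pi_A(w)=\prod_{\ze\in A}\frac{w-q^{-1}\xi\ze}{w-\xi\ze}.$$
The map $\Gamma_A$ is $U$-linear on $E^\la(A)\otimes V(w)$. This module is generated by $B_A\otimes V$ over $U$ and $K[w^{\pm1}]$. Specializing (\ref{contr}), we conclude that
\begin{equation}\label{bound}
\text{all matrix elements of $\Gamma_A$ lie in }K[w^{\pm1}]+K[w^{\pm1}]\,\pi_A(w).
\end{equation}

\begin{lemma}\label{c2}
The operator $\mathsf C$ is invertible.
\end{lemma}
\pf We must show $c_2\ne0$. Take $\la=\mu_1$ and $A=\{1,\xi\}$. The module $E^\la(A)$ is the image under $\Psi_2$ of the cyclic module $V(\xi)\otimes V(1)$. The latter contains an invariant vector, the coevaluation. By (\ref{vac}) and Proposition \ref{unique}, its image is a nonzero multiple of the identity. By (\ref{g}),
$$\Gamma_A(1\otimes v_1)=\frac{w-q^{-1}\xi}{w-\xi}\,B(w),$$
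which has a pole. If $c_2$ were zero, the right side of (\ref{contr}) with $N=2$ would vanish on $V(\mu_1)$. Then $\Gamma_A$ would have no pole in $K^\times$. \eop

Let $m_A(\ze)$ be the multiplicity of $\ze$ in $A$.

\begin{prop}\label{remove}
If $m_A(\ze)>m_A(q\ze)$, there is a $U$-map
$$E^\la(A)\longrightarrow E^\la(A\setminus\{\ze\})\otimes V(\ze),\qquad B_A\longmapsto B_{A\setminus\{\ze\}}\otimes v_1.$$
\end{prop}
\pf The function $\pi_A$ has a pole of order $k=m_A(\ze)-m_A(q\ze)$ at $\xi\ze$. By (\ref{bound}), the value of $(w-\xi\ze)^k\Gamma_A$ at $w=\xi\ze$ is a $U$-map $E^\la(A)\otimes V(\xi\ze)\to\HH^\la$. By Lemmas \ref{polar} and \ref{c2}, it sends $B_A\otimes v$ to $c\,(v_1,v)B_{A\setminus\{\ze\}}$ with $c\neq0$. Now use the coevaluation $K\to V(\xi\ze)\otimes V(\ze)$ to move the vector representation to the other side, and divide by $c$. \eop

\begin{prop}\label{string}
For a string $S$, the module $E^\la(S)$ is irreducible.
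\end{prop}
\pf Suppose not. By Proposition \ref{unique}, $E^\la(S)$ then contains some $B_A$ with $|A|<|S|$. We have
$$\Gamma_S(B_A\otimes v_1)=\rho(w)B_{A\sqcup\{w\}},\qquad
\rho(w)=\prod_{\ze\in A}g(\ze/w)\Big/\prod_{\ze\in S}g(\ze/w).$$
Applying $\ell_{|A|+1}$ shows that $\rho$ is a matrix element of $\Gamma_S$. Put $a=\min S$ and $b=\max S$, so that $\pi_S=(w-q^{-1}\xi a)/(w-\xi b)$. By (\ref{bound}), $\rho$ is rational, and in $K^\times$ it has at most a simple pole, at $\xi b$. Also $\rho(\infty)=1$, and (\ref{g}) gives
$$\rho(w)\rho(\xi w)=\frac{w-a/q}{w-b}\prod_{\ze\in A}\frac{w-\ze}{w-\ze/q}.$$
So $\rho$ is regular at $0$, and $\rho(0)^2=q^{|A|-|S|}$. It follows that $\rho=(w-c)/(w-\xi b)$, where $c=\pm q^{-t}\xi b$ and $t=(|S|-|A|)/2>0$. Therefore
$$\prod_{\ze\in A}\frac{w-\ze}{w-\ze/q}=\frac{(w-c)(w-c/\xi)}{(w-\xi b)(w-a/q)}.$$
Add up the orders of both sides at the points $q^j\xi b$, $j\ge0$. On the left the sum telescopes to $m_A(\xi b)\ge0$. On the right it is $-1$. This is a contradiction. \eop

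\section{Proof of Theorems \ref{main1} and \ref{main2}}

\noindent{\it Proof of Theorem \ref{main2}.} Put $M=L(S_1)\otimes\cdots\otimes L(S_r)$. Our numbering satisfies condition (b) of Proposition \ref{known}, so $M$ is cyclic. Proposition \ref{string}, applied to both summands of $F$, gives $U$-maps $L(S_i)\to\HH$ sending the highest weight vector to $B_{S_i}$. Lemma \ref{fusion} then gives a surjection $M\to E^\la(A)$. It remains to find a surjection in the other direction.

No string $S_i$ with $i<r$ begins at a point of $qS_r$. Indeed, such a string would be linked with $S_r$ if $\max S_i>\max S_r$, and shorter than $S_r$ if the maxima were equal. Our numbering excludes $\max S_i<\max S_r$.

For any sum of strings, $m(\ze)-m(q\ze)$ is the number of strings ending at $\ze$ minus the number beginning at $q\ze$. So Proposition \ref{remove} lets us remove the elements of $S_r$ one at a time, starting with the largest. We continue with $S_{r-1},\dots,S_1$. The result is a $U$-map
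$$E^\la(A)\longrightarrow V[S_1]\otimes\cdots\otimes V[S_r],\qquad B_A\longmapsto v_1^{\otimes|A|},$$
where $V[S]$ is the tensor product of the $V(\ze)$, $\ze\in S$, in increasing order.

The case $r=1$ and Proposition \ref{string} show that $v_1^{\otimes|S|}$ generates a copy of $L(S)$ in $V[S]$. So in general the image lies in $M$. It is all of $M$, since $M$ is cyclic. \eop

The following criterion also follows from the known denominators of $R$-matrices (cf.\ \cite{OS}). We give a direct derivation.

\begin{lemma}\label{res}
For unlinked strings $S,S'$, the module $L(S)\otimes L(S')$ is irreducible if and only if neither $(S,S')$ nor $(S',S)$ is resonant.
\end{lemma}
\pf Suppose $L(S)\otimes L(S')$ is not cyclic. Then both (a) and (b) fail in Proposition \ref{known}:
$$\min S'\in qS\cup\xi S,\qquad \max S\in q^{-1}S'\cup\xi^{-1}S'.$$
In particular $\min S<\min S'$ and $\max S<\max S'$. If $\min S'\in qS$ or $\max S\in q^{-1}S'$, the strings are linked. Hence $(S,S')$ is resonant.

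So in the absence of resonance the products in both orders are cyclic. The dual of either is a spectral shift of the other. Thus the module and its dual are both generated by an extremal vector, and the module is irreducible.

Conversely, let $(S,S')$ be resonant. Write $S=S_0\sqcup T$ and $S'=\xi T\sqcup S_0'$, with $T$ a nonempty final segment of $S$ and $\xi T$ an initial segment of $S'$. The realization of $L(S)$ in $V[S]$ gives maps
$$L(S)\otimes L(S')\hookrightarrow L(S_0)\otimes L(T)\otimes L(\xi T)\otimes L(S_0')\longrightarrow L(S_0)\otimes L(S_0'),$$
the second being the pairing. The composite is nonzero on $v_1^{\otimes|S|}\otimes v_{\bar1}^{\otimes|S'|}$. It kills the highest weight vector for reasons of weight. So the product is reducible, and by duality so is the product in the other order. \eop

\noindent{\it Proof of Theorem \ref{main1}.} Let $M$ be the dual of $W$. By Proposition \ref{unique}, a nonzero map $M\to\HH^\la$ sends the highest weight vector to a multiple of $B_A$, where $M\cong L(A)$. This proves uniqueness and the parity rule. It also proves part 3, since $L(\xi A)$ is the dual of $L(A)$.

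Such a map exists if and only if $E^\la(A)$ is irreducible. By Theorem \ref{main2}, Proposition \ref{known} and Lemma \ref{res}, this holds exactly when $A$ has no resonant pair of strings. In that case $L(A)\cong L(S_1)\otimes\cdots\otimes L(S_r)$. Conversely, an irreducible tensor product of modules $L(S)$ is cyclic, so it maps to $\HH^\la$ nontrivially by Lemma \ref{fusion}. These conditions are invariant under $A\mapsto\xi A$, so they hold for $M$ exactly when they hold for $W$. \eop

\section{Arbitrary modules and the remaining cases}

\subsection{Proof of Theorem \ref{main3}}

Let $\mathcal B\subset\HH^\la$ be the submodule generated by the Taylor coefficients of the $B_N$. Let $\HH_N$ be the sum of the finite-dimensional submodules of $\HH^\la$ that have no weight $k\vep_1$ with $k>N$. By Proposition \ref{unique}, $\HH_{-1}=0$ and no $N\vep_1+\alpha_i$ $(1\le i\le n)$ is a weight of $\HH_N$. We must show that $\mathcal B=\bigcup_N\HH_N$.

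Call a linear form $\vartheta$ on $R$ a {\it distribution} if it vanishes on an ideal $J$ of finite codimension. Distributions are the finite combinations of Taylor coefficients at points of $(K^\times)^N$. The map $m\mapsto\vartheta(\Psi_N(m))$ is $U$-linear on the finite-dimensional module $\VV_N'/J\VV_N'$. So its values lie in $\HH_N$. They also lie in $\mathcal B$, by the definition of $\VV_N'$. Taking $m=v_1^{\otimes N}$ gives $\mathcal B\subset\bigcup_N\HH_N$. For the converse it suffices to prove $\HH_N\subset\mathcal B+\HH_{N-1}$.

Let $\ell:\VV_N\to R$ be the coefficient of $v_1^{\otimes N}$, and put
$$\mathbf W=\{\ell\circ x\mid x\in U\}\subset\mathrm{Hom}_R(\VV_N,R).$$
For $k\neq0$, $\ell\circ a_1(k)$ is a nonzero constant times $(z_1^k+\cdots+z_N^k)\ell$. Hence $\mathbf W$ is a module over the ring $\Lambda$ of symmetric Laurent polynomials.

The dual of $\VV_N$ is again $\VV_N$, with the variables reversed and rescaled, and $\ell$ corresponds to a multiple of $v_{\bar1}^{\otimes N}$. Apply part 3 of Proposition \ref{known} to the restriction of $\ell_N$ to a finite-dimensional submodule of $\HH_N$. It shows that each $X\in\HH_N$ gives a well-defined linear form on $\mathbf W$,
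$$\iota(X)(\ell\circ x)=\ell_N(x\cdot X).$$
The kernel of $\iota$ is a submodule killed by $\ell_N$. It contains no $B_A$ with $|A|=N$, so it lies in $\HH_{N-1}$ by Proposition \ref{unique}.

Fix $X\in\HH_N$, and let $I$ be the set of $p\in\Lambda$ such that $\iota(X')(p\ell)=0$ for all $X'\in U\cdot X$. Then $I$ has finite codimension. Since $\iota(x\cdot X')(y)=\iota(X')(y\circ x)$, the set $I$ is an ideal and $\iota(X)$ vanishes on $I\mathbf W$.

By Lemma \ref{fusion} we can choose $m_1,\dots,m_L\in\VV_N'$ that form a basis of $\VV_N$ over the fraction field of $R$. The map $y\mapsto(y(m_s))_s$ embeds the $\Lambda$-module $\mathbf W$ in $R^L$. The ring $R$ is finite over the noetherian ring $\Lambda$. By the Artin--Rees lemma, $\mathbf W\cap I^kR^L\subset I\mathbf W$ for large $k$. So $\iota(X)$ extends to a linear form on $(R/I^kR)^L$. In other words, there are distributions $\vartheta_s$ with
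$$\iota(X)(y)=\sum_s\vartheta_s(y(m_s))\qquad(y\in\mathbf W).$$
Put $X_0=\sum_s\vartheta_s(\Psi_N(m_s))\in\mathcal B\cap\HH_N$. Since $\ell_N(B_N)=1$, we have $\ell_N\circ\Psi_N=\ell$ on $\VV_N'$. Hence $\iota(X_0)=\iota(X)$, and $X-X_0\in\HH_{N-1}$. \eop

\subsection{The weights $\mu_3,\mu_4$ and type II}

Twist by the Hopf algebra automorphism that replaces each index $i$ of the Chevalley generators by $n-i$. This interchanges $V(\mu_1),V(\mu_2)$ with $V(\mu_3),V(\mu_4)$. It takes $V(z)$ to $V(cz)$ for a constant $c$, by an isomorphism that permutes the basis up to monomials in $z$ and sends $v_1$ to a multiple of $v_{\bar n}$. So it takes $L(A)$ to $L(cA)$. Parts 1 and 2 of Theorem \ref{main1} for $\mu_3,\mu_4$ follow at once.

By uniqueness and homogeneity, the twist takes $\phi(z)$ on $V(\mu_3)$ and $V(\mu_4)$ to monomial multiples of $\phi(cz)$ on $V(\mu_1)$ and $V(\mu_2)$. By (\ref{wick}) it takes $B_N(z)$ to a monomial multiple of $\Psi_N(v_{\bar n}^{\otimes N})$ at the point $cz$. The vectors $v_{\bar n}^{\otimes N}$ and $v_1^{\otimes N}$ generate the same $U_q(\mathfrak g)$-module. This gives part 3 of Theorem \ref{main1}, and Theorems \ref{main2} and \ref{main3}, for $\mu_3,\mu_4$.

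Finally, extend $q^{1/4}\mapsto q^{-1/4}$ to an automorphism $\ze\mapsto\bar\ze$ of $K$. The formulas
$$e_i\mapsto t_i^{-1}e_i,\qquad f_i\mapsto f_it_i,\qquad t_i\mapsto t_i^{-1}$$
define a semilinear automorphism of $U$ that reverses the coproduct. Twisting by it preserves each $V(\mu_i)$. So it identifies the type II operators for $W$ with the type I operators for the twist of $W$. It takes $L(A)$ to $L(c'\bar A)$ for a constant $c'$. It therefore takes strings to strings and preserves the class of modules in part 2 of Theorem \ref{main1}. This proves the type II statement and completes the proofs. \eop

\end{document}
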